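# Bloch oscillations with modulated nonlinearity: stability without phase locking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloch oscillations of an interacting condensate are known to persist when the interaction is modulated at a rational multiple of the Bloch frequency, with one of a discrete set of phases. We show that wide wave packets need neither restriction. Within the same envelope equation, the motion is quasiperiodic and stable for all times at almost every frequency and every phase, under an explicit bound on the peak interaction energy. The known periodic solutions, of any amplitude, also survive the addition of weak incommensurate tones. For the full tight-binding model we prove that a Gaussian packet of width $\sigma$ lives for a time of order at least $\sigma^4$, during which its secular distortion per period is $O(\sigma^{-7})$. Finally, a linear stability analysis shows that some arithmetic condition on the frequency is indispensable for our all-time bound.

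## I. Introduction

A constant force drives a quantum particle in a lattice through the Brillouin zone and makes it oscillate in space [1]. Cold atoms in optical lattices display these Bloch oscillations (BOs) directly [2]. In a condensate, however, the mean-field interaction widens the momentum distribution and damps the motion [3]. One remedy is to cancel the scattering length at a Feshbach resonance [4]. Another is to shape it in space [5].

A third remedy, modulation in time, was developed by Gaul, Díaz, Lima, Domínguez-Adame and Müller [6–8]. Suppose the interaction $g(t)$ has a period commensurate with the Bloch period and is odd about an instant at which the effective mass changes sign. The envelope of the packet then retraces its own evolution and is periodic. This *cyclic-time* argument also applies to super-BOs [9], and stabilization by modulation has been studied for two-component condensates [10].

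For $g=g_0\cos(\omega t+\delta)$, the cyclic-time condition selects a countable set of points in the $(\omega,\delta)$ plane. Reference [8] concludes that the remaining modulations lead to decay. For a cosine modulation at the Bloch frequency, it also estimates that lattice corrections limit the lifetime to order $\sigma^{3.5}$, where $\sigma$ is the width of the packet.

In this work we enlarge the stable set for wide packets from a countable set to one of full measure, with no condition on the phase. We also obtain a rigorous lifetime bound on the lattice, with a larger exponent than that estimate.

Our tools come from small-denominator theory. That reversibility removes secular terms is classical [11], and it has been applied to forced rotators [12] and to forced Schrödinger equations on the circle [13]. The order-doubling iteration and its arithmetic condition go back to Brjuno [14]; see Ref. [15] for a Hamiltonian version in infinite dimensions. We give a self-contained version that needs only continuity in the Bloch phase. It therefore applies to packets on the infinite line, with no momentum cutoff.

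Section II introduces the model. Section III constructs the quasiperiodic solutions (Results 1 and 2), and Sec. IV treats the full lattice (Result 3). Section V studies Bogoliubov excitations (Result 4) and discusses the range of validity. Section VI concludes.

## II. Tight-binding model and envelope equation

In units of the hopping energy and lattice constant, with $\hbar=1$, the mean-field amplitudes obey

$$
i\dot\Psi_n=-\Psi_{n+1}-\Psi_{n-1}+Fn\Psi_n+g(t)|\Psi_n|^2\Psi_n .\tag{1}
$$

We take $F>0$, so the Bloch period is $T_B=2\pi/F$. Following Ref. [8], we write

$$
\Psi_n=e^{-iFtn+(2i/F)\sin Ft}\,A\big(n-\tfrac2F(\cos Ft-1),\,t\big).\tag{2}
$$

Substitution shows that Eq. (1) holds exactly if $A(z,t)$ solves

$$
\begin{aligned}
i\partial_tA&=\Omega(-i\partial_z,t)A+g(t)|A|^2A,\\
\Omega(k,t)&=2(1-\cos k)\cos Ft+2(k-\sin k)\sin Ft .
\end{aligned}\tag{3}
$$

Truncating $\Omega$ at order $k^2$ gives the envelope equation of the cyclic-time theory,

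$$
i\partial_tA=-\cos(Ft)\,\partial_z^2A+g(t)|A|^2A .\tag{4}
$$

We denote the initial envelope by $A_0$. A superscript "lin" marks the solution with the same initial state and $g=0$. Our standard example is

$$
A_0(z)=\sqrt{n_0}\,e^{-z^2/4\sigma^2},\qquad n_0=1/(\sqrt{2\pi}\,\sigma).\tag{5}
$$

An envelope $A=\int e^{ikz}\hat A(k)\,dk$ will be measured in either of the norms

$$
\|A\|_W=\int|\hat A|\,dk,\qquad 
\|A\|_H^2=2\int\Big(\frac{|A|^2}{\sigma}+\sigma|\partial_zA|^2\Big)dz .\tag{6}
$$

In the first, $\hat A$ may be any finite measure, so plane waves are included. Both norms define Banach spaces and are invariant under complex conjugation and linear propagation. Both satisfy $\|AB\|\le\|A\|\|B\|$; for the second this follows from $\sup|A|\le\|A\|_H/2$. The Gaussian (5) has $\|A_0\|_W^2=n_0$ and $\|A_0\|_H^2=5/(2\sigma)$.

We address three questions. (i) Can a packet survive forever when the modulation is not locked to the BO? (ii) How much of this stability remains on the lattice? (iii) Does it hold for every irrational frequency ratio?

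## III. Quasiperiodic solutions of the envelope equation

### A. Reflection symmetry on the torus of phases

Consider Eq. (4) with

$$
g(t)=g_c(t)+\sum_{a=1}^dg_a\cos(\omega_at+\delta_a).\tag{7}
$$

Here $g_c$ is any continuous member of the cyclic-time family [8]. That is, it has period $\nu T_B$ with $\nu\in\mathbb N$, and it is odd about a zero $t_0$ of $\cos Ft$. It may vanish, in which case we take $\nu=1$. The phases $\delta_a$ are arbitrary.

Introduce the angles $\varphi=F(t-t_0)/\nu$ and $\theta_a=\omega_at+\delta_a+\pi/2$. Then $d\theta/d\varphi=\alpha$, where $\alpha_a=\nu\omega_a/F$. The linear propagator $U=\exp(-ik^2\sin(Ft)/F)$ is even and $2\pi$-periodic in $\varphi$, because $\sin Ft=\pm\cos\nu\varphi$. Setting $A=Uu$ gives

$$
\frac{du}{d\varphi}=-\frac{i\nu}{F}\Big[g_c+\sum_ag_a\sin\theta_a\Big]\,U^{-1}\big[(Uu)^2\,U^{-1}u^*\big].\tag{8}
$$

We adjoin the conjugate equation and treat $w=(u,u^*)$ as a pair of independent functions, normed by the larger of their norms. The resulting equation $dw/d\varphi=X(\varphi,\theta,w)$ is polynomial in $w$, and its right-hand side is *odd*:

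$$
X(-\varphi,-\theta,w)=-X(\varphi,\theta,w).\tag{9}
$$

The cyclic-time argument needs the trajectory of the angles to pass through a fixed point of this reflection. Equation (9) itself holds for all phases. We use it to make every secular term vanish.

The small denominators that arise are measured by

$$
\Gamma_r=\max_{0<|m|<2^{r+1}}\frac1{|\sin(\pi m\cdot\alpha)|},\qquad 
D=\prod_{r\ge0}\Gamma_r^{\,2^{-r-1}},\tag{10}
$$

where $m\in\mathbb Z^d$ and $|m|=\sum_a|m_a|$. Note that $D\ge\Gamma_0\ge1$.

Throughout this section we assume Brjuno's condition $D<\infty$. It holds for almost every $\alpha$, since almost every $\alpha$ satisfies $\operatorname{dist}(m\cdot\alpha,\mathbb Z)\ge\gamma|m|^{-d-1}$ for some $\gamma>0$ and all $m\ne0$.

### B. Elimination of an odd vector field

It is convenient to treat a more general odd field on a complex Banach space. Fix $p=1$ or $p=2$, and let

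$$
X=\sum_{j\ge1}X_j,\qquad X_j=\sum_{|m|\le j}X_{jm}(\varphi,w)\,e^{im\cdot\theta}.\tag{11}
$$

Each $X_{jm}$ is a homogeneous polynomial of degree $pj+1$ in $w$. At fixed $w$ it is continuous and $2\pi$-periodic in $\varphi$. We call $j$ the order.

Using the operator norm of the associated symmetric multilinear map, define

$$
\|X_j\|=\sum_m\sup_\varphi\|X_{jm}(\varphi)\|,\qquad x(s)=\sum_j\|X_j\|s^j .
$$

We call $x$ the majorant of $X$. If $Y$ is another series of the form (11), with majorant $y$, then $X(v+Y(v))$ is again of this form. By multilinearity, its majorant is bounded coefficient by coefficient by

$$
(1+y)\,x\big(s(1+y)^2\big).\tag{12}
$$

We assume that $8\pi\Gamma_0\,x(s_0)\le1$ for some $s_0>0$.

#### 1. One step

Let $\partial=\partial_\varphi+\alpha\cdot\partial_\theta$, and let a prime denote the derivative in the Banach-space variable. Suppose that after $r$ steps the field $X^{(r)}$ is odd, has majorant $x_r$, and starts at order $N=2^r$.

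Let $P$ collect its orders $N,\dots,2N-1$. We solve $\partial Y=P$ for each harmonic in $\theta$:

$$
\begin{aligned}
Y_m(\varphi)&=\frac{1}{e^{2\pi i m\cdot\alpha}-1}\int_0^{2\pi}e^{i(m\cdot\alpha)\tau}P_m(\varphi+\tau)\,d\tau\quad(m\neq0),\\
Y_0(\varphi)&=\int_0^\varphi P_0(\tau)\,d\tau .
\end{aligned}\tag{13}
$$

Since $P_0$ is odd in $\varphi$, its integral $Y_0$ is periodic and even. For $m\ne0$ the periodic solution is unique, which gives $Y_{-m}(-\varphi)=Y_m(\varphi)$. Thus $Y$ is even, and its majorant obeys $y\le\pi\Gamma_rx_r$.

The substitution $w=v+Y(v)$ produces the field

$$
X^{(r+1)}=(1+Y')^{-1}\big[X^{(r)}(v+Y)-P(v)\big].
$$

This field is again odd. The bracket is $X^{(r)}(v+Y)$ with all orders below $2N$ deleted, so $X^{(r+1)}$ starts at order $2N$. The degree of $Y$ is at most $4N-1$. Hence Eq. (12) and the Neumann series give

$$
x_{r+1}(s)\le\frac{1+y}{1-(4N-1)y}\;x_r\big(s(1+y)^2\big).\tag{14}
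$$

#### 2. Convergence

We choose radii $s_r$ inductively such that

$$
8\pi\,2^r\,\Gamma_r\,x_r(s_r)\le1 .\tag{15}
$$

Given (15), we have $y(s)\le1/(8N)$ for $s\le s_r$. At $\bar s=s_r[1+1/(8N)]^{-2}$, Eq. (14) therefore yields

$$
x_{r+1}(\bar s)\le\frac{8N+1}{4N+1}\,x_r(s_r)\le2x_r(s_r).
$$

Put $s_{r+1}=\bar s\,(4\Gamma_{r+1}/\Gamma_r)^{-1/(2N)}$. Because $x_{r+1}$ starts at order $2N$, passing from $\bar s$ to $s_{r+1}$ reduces it by at least a factor $4\Gamma_{r+1}/\Gamma_r$. This proves (15) for $r+1$.

The total loss of radius is finite, since

$$
\prod_r(1+2^{-r-3})^2\le\sqrt e,\qquad
\prod_r\Big(\frac{4\Gamma_{r+1}}{\Gamma_r}\Big)^{2^{-r-1}}=\frac{4D}{\Gamma_0}.
$$

As $4\sqrt e<7$, all radii exceed

$$
s_*=s_0\Gamma_0/(7D).\tag{16}
$$

Let $\Phi^{(r)}$ be the composition of the substitutions $0,\dots,r$, and let $\ell_r$ be one plus the majorant of $\Phi^{(r)}-\mathrm{id}$. With $\ell_{-1}=1$, Eq. (12) gives

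$$
\ell_r(s_{r+1})\le(1+2^{-r-3})\,\ell_{r-1}(s_r),
$$

and so $\ell_r(s_{r+1})\le e^{1/4}<1.3$. Each order of $\Phi^{(r)}$ changes only finitely often. The limit series $\Phi$ therefore exists, and the majorant of $\Phi-\mathrm{id}$ is below $0.3$ at $s_*$.

By construction, $\partial\Phi^{(r)}+\Phi^{(r)\prime}X^{(r+1)}=X\circ\Phi^{(r)}$. Letting $r\to\infty$ gives $\partial\Phi=X\circ\Phi$ order by order. Since $1.3^2s_*<s_0$, both $\Phi$ and $X\circ\Phi$ converge absolutely and uniformly for $\|v\|^p\le s_*$. Termwise integration along a trajectory then shows that

$$
w=\Phi(\varphi,\theta,v),\qquad v=\text{const},\tag{17}
$$

is an exact solution for all times. It is a continuous function on the torus of angles, that is, it is quasiperiodic.

#### 3. Initial conditions

On the ball $\|v\|^p\le s_*/2$, the majorant gives

$$
\|\Phi(v)-v\|\le0.3\,\frac{\|v\|^{p+1}}{s_*}\le0.15\|v\|,\qquad
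\|\Phi'-1\|\le0.3\max_{j\ge1}\frac{2j+1}{2^j}=0.45 .
$$

By the contraction principle, every initial value $w_0$ with $\|w_0\|^p\le s_*/3$ has a preimage in this ball, whatever the initial angles. The preimage obeys $\|v\|\le\|w_0\|/0.85$.

The field is locally Lipschitz, so solutions are unique, and every such solution has the form (17). For any two of them, at all times,

$$
\|w-w_0\|\le\|w_0\|^{p+1}/s_*,\qquad\|w-\tilde w\|\le3\|w_0-\tilde w_0\| .\tag{18}
$$

Here we used $0.6<0.85^3$ and $1.45/0.55<3$.

### C. Wide wave packets

Take $\nu=1$ and put $G=\max|g_c|+\sum_a|g_a|$. Equation (8) has the form (11) with $p=2$ and $x(s)\le Gs/F$. We may choose $s_0=F/(8\pi\Gamma_0G)$, which gives $s_*=F/(56\pi DG)$. Since $U$ is an isometry, Eqs. (17) and (18) prove the following.

**Result 1.** *Let $g$ be given by Eq. (7) with $\nu=1$, for instance with $g_c=0$. In either norm (6), suppose that*

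$$
\varepsilon\equiv\frac{G\|A_0\|^2}{F}\le\frac1{530\,D}.\tag{19}
$$

*Then, for all phases $\delta_a$, the solution of Eq. (4) is quasiperiodic with frequencies $F,\omega_1,\dots,\omega_d$. For all $t$,*

$$
\|A(t)-A^{\rm lin}(t)\|\le176\,D\,\varepsilon\,\|A_0\| .\tag{20}
$$

*Any two solutions satisfying (19) obey $\|A(t)-\tilde A(t)\|\le3\|A_0-\tilde A_0\|$ for all $t$.*

For the Gaussian (5), $\varepsilon\propto G/(F\sigma)$. Every modulation amplitude is therefore allowed once the packet is wide enough. In the norm $W$, it suffices that $\sigma\ge212\,DG/F$. In the norm $H$, Eq. (20) shows that the momentum variance of a wide packet stays within a relative distance $O(1/\sigma)$ of its initial value forever.

For a single tone we can also estimate the fraction of frequencies excluded at a fixed width. If $\operatorname{dist}(m\alpha,\mathbb Z)\ge\gamma/m^2$ for all $m\ge1$, then $\Gamma_r\le4^{r+1}/(2\gamma)$, and hence $D\le8/\gamma$. In any unit interval, this condition removes a set of measure at most $\sum_m2\gamma/m^2=\pi^2\gamma/3$. Choosing $\gamma=4240\,\varepsilon$ shows that the excluded fraction is $O(1/\sigma)$.

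### D. Locked modulation of arbitrary strength

The smallness condition is needed only for the unlocked tones. Let $\nu$ and $g_c$ be arbitrary, and let $A_c$ be a solution for $g=g_c$ that exists for all times in one of the spaces (6). For $g_c=g_0\cos Ft$, every initial state of finite norm $H$ qualifies. Indeed, Eq. (4) is then the ordinary cubic Schrödinger equation in the variable $\sin(Ft)/F$, which is globally well posed in $H^1(\mathbb R)$ [16].

Let $w_c$ correspond to $A_c$. Let $S(\varphi,h)$ be the solution of the two-component system (8), with all $g_a=0$, that equals $w_c+h$ at $\varphi=0$.

By analytic dependence on initial values, there is an $R>0$ such that $S$, $S'$ and $(S')^{-1}$ are bounded and holomorphic in $\|h\|<R$, uniformly for $|\varphi|\le\pi$. By Eq. (9) and uniqueness, $S$ is even in $\varphi$. Thus $S(\pi,h)=S(-\pi,h)$, and $S$ is periodic. This step is the cyclic-time argument of Refs. [6,8].

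Now restore the tones and substitute $w=S(\varphi,h)$. Write $g_a=\zeta^2\hat g_a$ with $\sum_a|\hat g_a|=1$, and regard $\zeta$ as an additional coordinate:

$$
\frac{dh}{d\varphi}=\zeta^2\sum_a\hat g_a\sin\theta_a\;Q(\varphi,h),\qquad\frac{d\zeta}{d\varphi}=0 .\tag{21}
$$

Here $Q$ is $(S')^{-1}$ applied to the cubic map of Eq. (8), including the factor $-i\nu/F$, evaluated at $S$. It is even and continuous in $\varphi$, holomorphic in $h$, and bounded by a constant $Q_0$.

By Cauchy's estimate and polarization, the $n$th Taylor coefficient of $Q$ has multilinear norm at most $Q_0(e/R)^n$. In the variable $(h,\zeta)$ with the maximum norm, Eq. (21) is therefore an odd field of the form (11), with

$$
p=1,\qquad x(s)\le \frac{Q_0s}{1-es/R}.
$$

Section III B applies for small $s_0$. By Eq. (18), $h$ differs from its initial value $h_0$ by at most $\max(\|h_0\|,\zeta)^2/s_*$. This proves:

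**Result 2.** *For every such $g_c$ and $A_c$, and every $\alpha$ with $D<\infty$, there are constants $\rho,C>0$ with the following property. If $\|A_0-A_c(0)\|+\sum_a|g_a|\le\rho$, the solution of Eqs. (4) and (7) is quasiperiodic for all phases $\delta_a$, and*

$$
\sup_t\|A(t)-A_c(t)\|\le C\Big(\|A_0-A_c(0)\|+\sum_a|g_a|\Big).\tag{22}
$$

The periodic solutions of Ref. [8] form the special case $g_a=0$.

## IV. Lifetime on the lattice

The part of $\Omega$ that is odd in $k$ breaks the symmetry (9). We now control its effect for the Gaussian (5) and $g=g_0\cos(\omega t+\delta)$. We assume only that $\alpha=\omega/F$ satisfies

$$
m\alpha\notin\mathbb Z\qquad(m=1,\dots,6).\tag{23}
$$

In this section, constants $c$ and $C$ depend only on $g_0$, $F$ and $\omega$.

### A. Symmetry-breaking phase

Put $\varphi=Ft-\pi/2$, $\theta=\omega t+\delta+\pi/2$ and $\varepsilon=g_0n_0/F=O(1/\sigma)$. In the exact equation (3), set $\hat A=\sqrt{n_0}\,e^{-i\chi}\hat u$ with

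$$
\chi(k)=\frac2F\big[(1-\cos k)\cos\varphi+(k-\sin k)\sin\varphi\big].
$$

The pair $w=(u,u^*)$ then obeys $dw/d\varphi=\varepsilon X$. The first component of $X$ is the convolution of $\hat u(k_1)$, $\hat u(k_2)$ and $\widehat{u^*}(k_3)$ with the kernel $-i\sin\theta\,e^{i\Delta}$, where

$$
\Delta=\chi(k_1+k_2+k_3)-\chi(k_1)-\chi(k_2)+\chi(-k_3)=\Delta_e\cos\varphi+\Delta_o\sin\varphi .
$$

The conjugate component is analogous. The symmetry (9) is broken only by

$$
\Delta_o=\frac8F\sin\frac{k_1+k_2}2\,\sin\frac{k_2+k_3}2\,\sin\frac{k_1+k_3}2 .
$$

Let $\mu(k)=\min(1,|k|)$, which is subadditive. For any list of momenta, define

$$
\Lambda_1=\sum_i\mu(k_i),\qquad\Lambda_2=\sum_{i<j}\mu(k_i)\mu(k_j).
$$

For nonnegative numbers, $(a+b)(b+c)(a+c)\le(a+b+c)(ab+bc+ac)$. Together with $1-\cos k\le2\mu(k)^2$, this gives

$$
|\Delta_e|\le C\Lambda_1^2,\qquad|\Delta_o|\le C\Lambda_1\Lambda_2 .\tag{24}
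$$

### B. Averaging to sixth order

Let $\langle\cdot\rangle$ denote the average over both angles. Consider continuous functions of zero average whose harmonics in $\theta$ satisfy $|m|\le6$. By Eqs. (13) and (23), $\partial$ has an inverse on this space, normalized to zero average, and the inverse is bounded in the supremum norm.

Define $\Phi=v+\sum_{j=1}^6\varepsilon^j\Phi_j$ and $Z=\sum_{j=1}^6\varepsilon^jZ_j$ recursively by

$$
\begin{aligned}
R_j&=[X\circ\Phi]_{j-1}-\sum_{i=1}^{j-1}\Phi_i'Z_{j-i},\\
Z_j&=\langle R_j\rangle,\qquad\Phi_j=\partial^{-1}(R_j-Z_j).
\end{aligned}
$$

Here $[\,\cdot\,]_{j-1}$ is the coefficient of $\varepsilon^{j-1}$, and $R_j$ contains only harmonics $|m|\le j$. The substitution $w=\Phi(v)$ gives

$$
\frac{dv}{d\varphi}=Z(v)+\varepsilon^7\mathcal R(\varphi,\theta,v),\tag{25}
$$

where $\mathcal R$ is $(\Phi')^{-1}$ applied to a polynomial in $v$ and $\varepsilon$.

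Each polynomial in this construction is a finite sum of convolutions. At fixed input momenta, their kernels are built from factors $\sin\theta\,e^{i\Delta}$ by multiplication, averaging and $\partial^{-1}$. All kernels are therefore bounded uniformly in the momenta.

The three momenta entering any one factor are sums over disjoint groups of input momenta. By subadditivity, Eq. (24) holds for each factor, with $\Lambda_1$ and $\Lambda_2$ evaluated on the full list of inputs. Three properties of $Z$ follow.

*Odd orders vanish.* Under $\theta\to\theta+\pi$, $X$ changes sign. By induction $R_j$ acquires the factor $(-1)^j$, so $Z_1=Z_3=Z_5=0$.

*Every order contains the symmetry breaking.* If $\Delta_o$ is set to zero, $X$ is odd. By induction every $R_j$ is then odd, every $\Phi_j$ is even, and every $Z_j$ vanishes. Subtracting this vanishing expression, one factor at a time, represents $Z_j$ by kernels bounded by $C\Lambda_1\Lambda_2$.

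*The second order is smaller still.* Up to signs, the kernels of $Z_2=\langle X'\Phi_1\rangle$ are

$$
\big\langle \sin\theta\,K(\varphi)\;\partial^{-1}[\sin\theta\,\tilde K(\varphi)]\big\rangle,
$$

where $K$ and $\tilde K$ are factors of the form $e^{i\Delta}$. This bilinear expression vanishes for $\tilde K=1$, since $\partial^{-1}\sin\theta=-\alpha^{-1}\cos\theta$. By integration by parts it also vanishes for $K=1$. We may thus replace the two factors by $K-1$ and $\tilde K-1$, both $O(\Lambda_1^2)$, before making the subtraction above.

In summary, the kernels are bounded by

$$
C\Lambda_1^3\Lambda_2\quad\text{for }Z_2,\qquad C\Lambda_1\Lambda_2\quad\text{for }Z_4,\ Z_6 .\tag{26}
$$

### C. Control of short wavelengths

A small drift does not yet imply a long lifetime, because short-wavelength excitations could grow. We control them with a shrinking exponential weight, a device familiar from fluid dynamics [17]. For $0\le a\le2$, let

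$$
\|f\|_{(a)}=\int e^{a\sigma\mu(k)}|\hat f|\,dk,\qquad[f]_a=\int\mu(k)\,e^{a\sigma\mu(k)}|\hat f|\,dk,
$$

summed over the two components.

The weight is submultiplicative, so all our polynomials are bounded in these norms uniformly in $a$ and $\sigma$. For large $\sigma$, on any fixed ball, $\Phi$ and $\Phi'$ differ from the identity by $O(1/\sigma)$, and $\mathcal R$ is bounded. At fixed $\sigma$ the norms are equivalent to each other, so a solution of Eq. (25) continues as long as it stays in such a ball.

Initially $|\hat u|=\sigma e^{-\sigma^2k^2}/\sqrt\pi$. Hence the initial value $v_0$ satisfies $\|v_0\|_{(2)}\le C$. For $a\le1$, each power of $\mu$ acting on $v_0$ then costs a factor $C/\sigma$. Equation (26) gives

$$
\|Z(v_0)\|_{(a)}\le C(\varepsilon^2\sigma^{-5}+\varepsilon^4\sigma^{-3})\le C\sigma^{-7}.
$$

Put $h=v-v_0$, and suppose for now that $\|h\|_{(a)}\le1/\sigma$. Then $[v]_a\le C/\sigma$.

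The difference $Z(v)-Z(v_0)$ is a sum of multilinear terms in which one argument is $h$ and the others are $v$ or $v_0$. Since $\Lambda_1\le13$, their kernels are bounded by $C\varepsilon^2\Lambda_2$. The two factors of $\mu$ in $\Lambda_2$ act on *different* arguments, so at most one acts on $h$. Therefore, uniformly for $a\le1$,

$$
F\|Z(v)-Z(v_0)\|_{(a)}\le C_1\sigma^{-3}[h]_a+C\sigma^{-4}\|h\|_{(a)} .
$$

Now let $a$ depend on time. The right derivative of the norm obeys

$$
\frac{d}{dt}\|h\|_{(a)}\le(\sigma\dot a+C_1\sigma^{-3})[h]_a+C\sigma^{-4}\|h\|_{(a)}+C\sigma^{-7}.
$$

The choice $a=1-C_1t/\sigma^4$ cancels the first term. Gronwall's inequality then gives

$$
\|h\|_{(a)}\le Ct\sigma^{-7}\qquad(0\le t\le\sigma^4/C_1).\tag{27}
$$

This is at most $C\sigma^{-3}$. For large $\sigma$, continuity shows that the assumption $\|h\|_{(a)}\le1/\sigma$ holds throughout the interval.

Let $\Psi^{\rm qp}$ be the lattice function obtained from $w=\Phi(\varphi,\theta,v_0)$ through Eq. (2). It is quasiperiodic and equals $\Psi$ at $t=0$. Since our norms dominate the supremum norm, we have proved:

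**Result 3.** *Assume (23). There are $c,C>0$ such that, for every phase $\delta$, every $\sigma\ge C$ and $0\le t\le c\sigma^4$, the solution of the lattice equation (1) with initial state (5) satisfies*

$$
\sup_n|\Psi_n-\Psi_n^{\rm qp}|\le C\sqrt{n_0}\,\frac{t}{\sigma^{7}},\qquad
\sup_n|\Psi^{\rm qp}_n-\Psi_n^{\rm lin}|\le\frac{C\sqrt{n_0}}{\sigma}.\tag{28}
$$

The linear evolution is periodic and bounded on $\ell^1$, so $\sum_n|\Psi_n^{\rm lin}|\le C\sqrt\sigma$. Equation (28) thus implies $\langle\Psi^{\rm lin}|\Psi\rangle=1+O(1/\sigma)$ on the whole interval. At $t=c\sigma^4$ the packet is still asymptotically intact.

For comparison, take the locked modulation $g_0\cos Ft$. Reference [8] finds a first-order correction per period proportional to $k^3\sigma^{-1/2}e^{-k^2\sigma^2/3}$, and infers the lifetime $\sigma^{3.5}$ from it. Relative to the unperturbed Fourier amplitude, which scales as $\sigma^{1/2}$, this is a distortion of order $\sigma^{-4}$ per period. Detuning lowers the distortion to $O(\sigma^{-7})$.

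## V. Linear stability analysis

### A. Bounded excitations

Perturb the homogeneous condensate as

$$
A=\big(\sqrt{n_0}+c_+e^{ikz}+c_-^*e^{-ikz}\big)\,e^{-in_0\int g\,dt},\qquad k\neq0 .
$$

To first order,

$$
\pm i\dot c_\pm=\Omega(\pm k,t)\,c_\pm+n_0g(t)(c_++c_-).\tag{29}
$$

For the envelope equation, $\Omega=k^2\cos Ft$. Suppose $\nu=1$ and $Gn_0/F<1/(530D)$. Differentiating the last bound of Result 1 in the norm $W$ shows that $|c_+|+|c_-|$ never exceeds three times its initial value, for any $k$.

On the lattice, the odd part of $\Omega$ multiplies $c_+$ and $c_-$ by a common phase. The even part replaces $k^2$ by $2(1-\cos k)$. The same bound therefore holds exactly, and for all times, for excitations of the homogeneous state of Eq. (1). In particular, all Lyapunov exponents vanish.

### B. Nearly rational frequencies

We now show, in the spirit of Cremer's nonlinearizability examples [18], that irrationality alone is insufficient. Consider Eq. (4) with a single tone. We use $\varphi$, $\theta$ and $\varepsilon=g_0n_0/F\ne0$ as in Sec. IV. Let $\alpha>0$ be irrational with

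$$
|\alpha-l/q|\le q^{-11q}\quad\text{for infinitely many fractions }l/q .\tag{30}
$$

These numbers form a dense $G_\delta$ set of measure zero.

#### 1. One Bloch period

Set $c_\pm=e^{\mp i\xi}\tilde c_\pm$ with $\xi=(k^2/F)\cos\varphi-(\varepsilon/\alpha)\cos\theta$. Equation (29) becomes

$$
\frac{d\tilde c}{d\varphi}=\mathsf K(b)\,\tilde c,\qquad
\mathsf K(b)=\begin{pmatrix}0&b\\b^*&0\end{pmatrix},\qquad b=e^{i\lambda\cos\varphi}f(\theta),
$$

where $\lambda=2k^2/F$ and $f=-\frac\alpha2\,\partial_\theta e^{-2i(\varepsilon/\alpha)\cos\theta}$.

The Fourier coefficients of $f$ have modulus $|f_q|=\frac{\alpha q}{2}|J_q(2\varepsilon/\alpha)|$. Since $J_q(x)\sim(x/2)^q/q!$ as $q\to\infty$, we have $|f_q|\ge q^{-2q}$ for large $q$.

Let $M(\theta)$ propagate $\tilde c$ over $-\pi/2\le\varphi\le3\pi/2$, starting at modulation phase $\theta$. For large $\lambda$, and uniformly in $\theta$,

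$$
\begin{aligned}
M(\theta)&=1+\lambda^{-1/2}\,\mathsf K(\beta(\theta))+O(\lambda^{-3/4}),\\
\beta(\theta)&=\sqrt{2\pi}\Big[e^{i(\lambda-\pi/4)}f\big(\theta+\tfrac{\pi\alpha}2\big)+e^{-i(\lambda-\pi/4)}f\big(\theta+\tfrac{3\pi\alpha}2\big)\Big].
\end{aligned}\tag{31}
$$

To see this, expand $M$ in its Dyson series. Stationary phase at $\varphi=0$ and $\varphi=\pi$ gives the first-order term, with error $O(1/\lambda)$.

For the second-order term, van der Corput's lemma [19] bounds the integral of $b$ over any subinterval by $O(\lambda^{-1/2})$. Integration by parts improves this to $O(\lambda^{-3/4})$ on intervals at distance at least $\lambda^{-1/4}$ from the stationary points. The $\lambda^{-1/4}$-neighborhoods of those points thus contribute $O(\lambda^{-3/4})$ to the outer integral. On each remaining interval, the inner integral is a constant of size $O(\lambda^{-1/2})$ plus $O(\lambda^{-3/4})$.

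The second-order term is therefore $O(\lambda^{-3/4})$, uniformly in its upper limit. The higher terms are iterated integrals of it against a bounded matrix, and their sum obeys the same bound. This proves Eq. (31).

#### 2. Resonant accumulation

Take a large $q$ from Eq. (30). The $q$th Fourier coefficient of $\beta$ has modulus

$$
2\sqrt{2\pi}\,\big|f_q\cos(\lambda-\pi/4-\pi q\alpha/2)\big| .
$$

Choose $\lambda\in[q^{12q},q^{12q}+\pi]$ so that the cosine has modulus one. The average

$$
\bar\beta(\theta)=\frac1q\sum_{j=0}^{q-1}\beta(\theta+2\pi jl/q)
$$

has the same $q$th coefficient. Hence $B=|\bar\beta(\theta_*)|\ge q^{-2q}$ at some phase $\theta_*$.

Fix $L>0$, put $\eta=qB\lambda^{-1/2}$, and follow $\lfloor L/\eta\rfloor$ blocks of $q$ periods starting from $\theta_*$. The total number of periods is at most $2Lq^{8q}$. By Eq. (30), the phase after $j$ of them differs from $\theta_*+2\pi jl/q$ by $O(Lq^{-3q})$.

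This phase error, $\lambda^{-1/4}$ and $q\lambda^{-1/2}$ are all $o(B)$. By Eq. (31), every block therefore has the propagator

$$
1+\eta\,[\Sigma+o(1)],\qquad\Sigma=\mathsf K(\bar\beta(\theta_*))/B,
$$

uniformly over the blocks. The matrix $\Sigma$ is Hermitian with eigenvalues $\pm1$. As $q\to\infty$ we have $\eta\to0$, so the product of the blocks is $e^{L\Sigma}+o(1)$. Its norm tends to $e^L$.

For any $\delta$, the modulation phases at integer multiples of $T_B$ are dense. By continuity, some propagator between two times $t_1<t_2$ on the actual trajectory has norm above $e^L/2$.

A $2\times2$ matrix of determinant one has the same norm as its inverse. So the propagator from $0$ to either $t_1$ or $t_2$ has norm above $(e^L/2)^{1/2}$. Since $L$ is arbitrary, we obtain:

**Result 4.** *Let $\omega/F$ be irrational and satisfy (30). For every $g_0n_0\ne0$ and every phase, the amplification of Bogoliubov excitations in Eq. (4) is unbounded as a function of $k$ and $t$. In the norm $W$, the two-solution bound of Result 1 thus fails at arbitrarily low density, whatever constant replaces 3.*

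### C. Range of validity

Results 1 and 2 are exact statements about the envelope equation, as is the cyclic-time result they extend. The unlocked tones must be weak relative to $F$ after multiplication by the density, and the constant in Eq. (19) is conservative. The stability map of Ref. [8], computed at $g_0n_0/F=5$, lies far outside this regime. The unstable frequencies found numerically in Ref. [6] are multiples of $F/10$, for which $D=\infty$.

Result 3 concerns the full lattice but a finite time. It does not establish a lifetime of order $\sigma^7$, because our control of short wavelengths ends at order $\sigma^4$.

Result 4 uses arbitrarily large $k$ and so refers to Eq. (4) only. It leaves open the irrational frequencies that satisfy neither Brjuno's condition nor Eq. (30).

## VI. Conclusions

The symmetry that protects modulated BOs acts on the whole torus of driving phases. The cyclic-time solutions are trajectories that happen to pass through its fixed points. At almost every frequency, the same symmetry protects wide packets on every other trajectory as well, and their envelope remains quasiperiodic forever. Locked solutions of any amplitude tolerate weak incommensurate tones for the same reason. Some nearly rational frequencies must be excluded from the uniform stability bound.

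On the lattice the symmetry is approximate, and a detuned modulation suppresses its violation by three more powers of the packet width than the Bloch-periodic cosine does. For wide packets, avoiding low-order resonances thus gives a lifetime of order at least $\sigma^4$, with no synchronization between the modulation and the BO.

## References

[1] F. Bloch, Z. Phys. **52**, 555 (1929); C. Zener, Proc. R. Soc. London A **145**, 523 (1934).

[2] M. Ben Dahan *et al.*, Phys. Rev. Lett. **76**, 4508 (1996); O. Morsch *et al.*, Phys. Rev. Lett. **87**, 140402 (2001).

[3] A. Trombettoni and A. Smerzi, Phys. Rev. Lett. **86**, 2353 (2001); D. Witthaut *et al.*, Phys. Rev. E **71**, 036625 (2005).

[4] M. Gustavsson *et al.*, Phys. Rev. Lett. **100**, 080404 (2008).

[5] M. Salerno, V. V. Konotop, and Yu. V. Bludov, Phys. Rev. Lett. **101**, 030405 (2008).

[6] C. Gaul, R. P. A. Lima, E. Díaz, C. A. Müller, and F. Domínguez-Adame, Phys. Rev. Lett. **102**, 255303 (2009).

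[7] E. Díaz, C. Gaul, R. P. A. Lima, F. Domínguez-Adame, and C. A. Müller, Phys. Rev. A **81**, 051607(R) (2010).

[8] C. Gaul, E. Díaz, R. P. A. Lima, F. Domínguez-Adame, and C. A. Müller, Phys. Rev. A **84**, 053627 (2011), arXiv:1109.2798.

[9] E. Díaz, A. García Mena, K. Asakura, and C. Gaul, arXiv:1212.1405.

[10] H.-Q. Gu, J.-H. An, and K. Jin, arXiv:1008.3004.

[11] Yu. N. Bibikov and V. A. Pliss, Differ. Uravn. **3**, 1864 (1967); J. Moser, *Stable and Random Motions in Dynamical Systems* (Princeton University Press, 1973); M. B. Sevryuk, *Reversible Systems* (Springer, 1986).

[12] L. Corsi and G. Gentile, arXiv:1403.2872.

[13] R. Feola and M. Procesi, arXiv:1412.5786.

[14] A. D. Brjuno, Trans. Moscow Math. Soc. **25**, 131 (1971); **26**, 199 (1972).

[15] M. Procesi and L. Stolovitch, arXiv:2108.00060.

[16] J. Ginibre and G. Velo, J. Funct. Anal. **32**, 1 (1979).

[17] C. Foias and R. Temam, J. Funct. Anal. **87**, 359 (1989); C. D. Levermore and M. Oliver, J. Differ. Equations **133**, 321 (1997).

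[18] H. Cremer, Math. Ann. **98**, 151 (1928).

[19] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.
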